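\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\mult}{\operatorname{mult}}

\title{Sharp intersection patterns under rigid motions\\ in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be an odd prime power, let $d$ be even, and let $A,B\subset\F_q^d$. We determine how large $A$ and $B$ must be for $|A\cap(gB+z)|$ to have its expected order $|A||B|/q^d$ for many rigid motions $(g,z)$. The answer depends on the type of the quadratic form.
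\begin{enumerate}
\item Let $d\equiv2$ and $q\equiv3\pmod 4$, and let $|A|,|B|\ge N$. Outside a proportion $O_\epsilon(q^{d/2}/N)$ of the $g\in O(d)$, the intersection has size $(1\pm\epsilon)|A||B|/q^d$ for all but $\epsilon q^d$ shifts $z$. This lowers the thresholds $q^{(d+1)/2}$, $q^{4/3}$ and $p^{5/4}$ of Pham and Yoo to the optimal $q^{d/2}$, with no logarithmic loss. Over prime fields we find the exact order of the largest exceptional set.
\item For the same $d$ and $q$, we prove their conjecture that $|A||B|\gg q^d$ gives the expected order for a positive proportion of rigid motions.
\item For all other even $d$ and odd $q$ the conjecture is false, and we find the correct condition. When $|A|=|B|$, the sharp threshold is $q^{d/2+1/3}$.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivation (continuous setting)}
Two sets in $\mathbb R^d$ of dimensions $s_A$ and $s_B$, placed in general position, are expected to meet in dimension $s_A+s_B-d$ when this number is positive. Mattila \cite[Theorem 13.11]{M} proved such a statement for rigid motions when one of the dimensions exceeds $(d+1)/2$. The shifts $z$ for which $A$ meets $gB+z$ form the set $A-gB$. In the plane, Pham, Shen and Tran \cite{PST} recently obtained the sharp lower bound for the dimension of this set from the Kakeya theorem of Wang and Zahl.

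\subsection{Finite field formulation and main questions}
Let $q$ be an odd prime power, $d=2m$, and $V=\F_q^d$. We fix a nondegenerate quadratic form $Q$ on $V$ and write $O(d)$ and $SO(d)$ for its orthogonal and special orthogonal groups. The form is \emph{split} if it vanishes on a subspace of dimension $m$, and \emph{non-split} otherwise. The form $x_1^2+\dots+x_d^2$ is non-split exactly when $d\equiv 2$ and $q\equiv3\pmod4$.

Pham and Yoo \cite{PY} introduced the finite field problem for the sum of squares. Their main theorem \cite[Theorem 1.3]{PY} concerns sets with $|A|=|B|=N$. It provides a set $E\subset O(d)$ such that every $g\notin E$ satisfies
\begin{equation}\label{eq:goal}
|A\cap(gB+z)|\sim\frac{|A||B|}{q^d}\qquad\text{for $\gg q^d$ elements $z$.}
\end{equation}
In all dimensions they obtain $|E|\ll|O(d)|q^{d+1}/N^2$. In the non-split plane they obtain $|E|\ll q^3/N^{3/2}$, and $|E|\ll q^{9/4}/N$ if $q$ is prime and $q^{5/4}\le N\le q^{4/3}$. These bounds become nontrivial at $N=q^{(d+1)/2}$, $q^{4/3}$ and $q^{5/4}$, respectively.

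\begin{question}\label{q}
How large can the exceptional set $E$ be?
\end{question}

Since $|A-gB|\le|A||B|$, the condition $|A||B|\gg q^d$ is necessary for \eqref{eq:goal}. Pham and Yoo conjectured that it is sufficient. (Their phrase ``almost every $g$'' is defined to mean a positive proportion.)

\begin{conjecture}[{\cite[Conjecture 5.6]{PY}}]\label{conj}
If $d$ is even and $|A||B|\gg q^d$, then \eqref{eq:goal} holds for a positive proportion of $g\in O(d)$.
\end{conjecture}

\textbf{Notation.} We write $X\ll Y$ if $|X|\le CY$, and $X\sim Y$ if $X\ll Y\ll X$. Constants may depend on $d$ and on any subscripts. The sets $A,B$ are nonempty, $\E$ denotes an average, and $x_+=\max\{x,0\}$. We put
\[
r_g(z)=|A\cap(gB+z)|,\qquad \lambda=\frac{|A||B|}{q^d},\qquad \rho_g(z)=\frac{r_g(z)}{\lambda}.
\]
Thus $\E_z\rho_g(z)=1$ for every $g$.

\subsection{Main results}
Our first theorem replaces \eqref{eq:goal} by an asymptotic formula, valid down to the optimal threshold.

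\begin{theorem}\label{thm:main}
Let $Q$ be non-split, $0<\epsilon<1$, and $A,B\subset\F_q^d$ with $|A|,|B|\ge N$. There is $E\subset O(d)$ with
\[
|E|\ll_\epsilon|O(d)|\min\Big\{\frac{q^{d/2}}N,\ \frac{q^{d+1}}{N^2}\Big\}
\]
such that, for every $g\notin E$, at least $(1-\epsilon)q^d$ elements $z$ satisfy
\[
(1-\epsilon)\frac{|A||B|}{q^d}\le|A\cap(gB+z)|\le(1+\epsilon)\frac{|A||B|}{q^d}.
\]
\end{theorem}

The first term of the minimum is new, and the second is the bound of \cite{PY}. In the plane we get $|E|\ll_\epsilon q^2/N$ for every $q\equiv3\pmod4$.

Proposition \ref{prop:sharp} shows that, for primes $q\equiv 3\pmod 4$, the bound is attained throughout the range $q^{d/2}\le N\le cq^d$. It also shows that the bound of \cite{PY} is optimal for split forms over prime fields. This answers Question \ref{q} for the sum of squares in all even dimensions over prime fields.

The next two theorems settle Conjecture \ref{conj}.

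\begin{theorem}\label{thm:nonsplit}
Let $Q$ be non-split and $A,B\subset\F_q^d$.
\begin{enumerate}
\item If $|A||B|\ge cq^d$, then \eqref{eq:goal} holds for a positive proportion of $g\in SO(d)$, with constants depending only on $c>0$ and $d$.
\item Whatever the sizes, $|A-gB|\gg\min\{|A||B|,q^d\}$ for a positive proportion of $g\in SO(d)$.
\end{enumerate}
\end{theorem}

Part (2) extends the quadratic expansion law of \cite[Corollary 1.4]{PY} from $N\ll q^{1/2}$ (or $N\ll q^{3/4}$ for primes) to the full range $N\le q$. Since each sphere has $O(q^{d-1})$ points, it also shows that $A$ and $gB$ determine $\gg q$ distances when $|A||B|\ge q^d$. This proves the rotational Erd\H os--Falconer conjecture \cite[Conjecture 5.4]{PY} for $d\equiv2\pmod4$.

\begin{theorem}\label{thm:split}
Let $Q$ be split, let $1\le M\le N\le q^d$ be integers, and let $0<c\le1$.
\begin{enumerate}
\item Suppose that $MN\ge cq^d$ and $N\max\{M,q^m\}^2\ge cq^{3m+1}$. If $|A|=M$ and $|B|=N$, then \eqref{eq:goal} holds for a positive proportion of $g\in O(d)$, with constants depending only on $c$ and $d$.
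\item Suppose that $N\max\{M,q^m\}^2\le cq^{3m+1}$. Then there are sets with $|A|=M$ and $|B|=N$ such that $|A-gB|\le(4\sqrt c+1/q)q^d$ for all but a proportion $O(1/q)$ of the $g\in O(d)$.
\end{enumerate}
In particular, for $M=N$ the sharp threshold is $q^{d/2+1/3}$.
\end{theorem}

One question remains open. For non-split forms, we do not obtain the asymptotic formula of Theorem \ref{thm:main} when $|A||B|/q^d$ is large but $|A|\ll q^{d/2}$. There we prove only \eqref{eq:goal}.

\subsection{Ideas of the proofs and connections to distance problems}
The bounds for $E$ in \cite{PY} come from the second moment of $\rho_g$, that is, from counting pairs of equal distances. Over prime fields this count has since been improved by Pham, Shen, Tran and Xue \cite{PSTX}, building on Lewko \cite{L}. In the non-split plane their bound is $O(N^4/p+N^3\log N)$. It yields \eqref{eq:goal} for a positive proportion of $g$ once $N\gg p\log p$.

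A bound for the variance of $\rho_g$ cannot give Theorem \ref{thm:main}. The following example is in the spirit of Murphy and Petridis \cite{MP}. Let $q=q_0^3$, identify the non-split plane with $\F_{q^2}$, and let $A=B$ be a two-dimensional $\F_{q_0^2}$-subspace. Then $N=q^{4/3}$, and $A$ is preserved by $q_0+1$ of the $q+1$ rotations. Each of these has $\E_z(\rho_g-1)^2=q_0^2-1$, so the variance over $SO(2)$ is at least $1$.

We use the moment of order $3/2$ instead. As in \cite{ES,PY}, the planar motions taking $b$ to $a$ form a line in three-space, and as in \cite{PST} we treat these lines as a Kakeya configuration. Over $\F_{q^2}$ they cross one plane in the grid $A\times\bar B$. The method of multiplicities \cite{D,DKSS}, with varying multiplicities as in \cite{Dh}, then gives $\E\rho^{3/2}\le1+O(q/N)$. The leading constant $1$ forces equidistribution. Related uses of Kakeya bounds with sharp constants appear in \cite{DD,CY}.

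In higher dimensions we cut both sets into planar slices, following Pham, Shen and Xue \cite{PSX}. A distance problem needs only one good slice, but here all pairs of slices must be recombined. We do this with a Kakeya theorem for lines labelled by vectors. That step succeeds only with constant probability, and a spectral gap in $SO(d)$ restores the sharp exceptional bound.

\textbf{Organization of the paper.} Section 2 contains the preliminary lemmas, and Section 3 the incidence theorems. Section 4 proves Theorem \ref{thm:main} and its sharpness. Section 5 proves Theorems \ref{thm:nonsplit} and \ref{thm:split}.

\section{Preliminaries: key lemmas}
Put $n=m-1$ and $\langle v,w\rangle=Q(v+w)-Q(v)-Q(w)$. We choose coordinates
\[
V=\F_q^n\times\F_q^n\times\Pi,\qquad a=(x_a,y_a,u_a),\qquad Q(x,y,u)=x\cdot y+Q(u).
\]
In the split case, $\Pi=\F_q^2$ and $Q(u)=u_1u_2$. In the non-split case, $\Pi=\F_{q^2}$ and $Q(u)=u\bar u$, where $\bar u=u^q$. Then $SO(\Pi)$ is the group $U=\{t:t\bar t=1\}$ of order $q+1$, acting by multiplication.

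For $s\in\F_q^*$ and $\tau\in O(\Pi)$, let $h_{s,\tau}(x,y,u)=(sx,s^{-1}y,\tau u)$. For $a,b\in V$, define the line
\[
\ell_{a,b}(s)=(x_a-sx_b,\ y_b-sy_a)\in\F_q^{2n},\qquad\text{so that}\quad \ell_{a,b}(0)=(x_a,y_b).
\]
For fixed $s\ne0$ and $\tau$, the vector $a-h_{s,\tau}b$ and the pair $(\ell_{a,b}(s),u_a-\tau u_b)$ determine each other. Hence, for $g=g_1^{-1}h_{s,\tau}g_2$, the numbers $r_g(z)$ are a rearrangement of the numbers
\begin{equation}\label{eq:rearr}
\#\{(a,b)\in g_1A\times g_2B:\ \ell_{a,b}(s)=\zeta,\ u_a-\tau u_b=w\},\qquad(\zeta,w)\in\F_q^{2n}\times\Pi.
\end{equation}

\subsection{Fourier estimates and planar slices}
Let $\chi$ be a nontrivial additive character of $\F_q$. Completing the square and evaluating the Gauss sums gives
\begin{equation}\label{eq:sphere}
\sum_{Q(v)=j}\chi(\langle v,\xi\rangle)=q^{d-1}1_{\xi=0}\pm q^{m-1}\sum_{s\ne0}\chi\big(-sj-Q(\xi)/s\big),
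\end{equation}
with the plus sign in the split case. The last term has modulus at most $q^m$. By Witt's theorem, the orbits of $O(d)$ on $V\setminus\{0\}$ are the nonempty sets $\{v\ne0:Q(v)=j\}$. By \eqref{eq:sphere}, each has size $\sim q^{d-1}$.

Counting points in an orbit, we find that for $v\ne0$ and uniformly random $g\in O(d)$,
\begin{equation}\label{eq:prob}
\Pr(x_{gv}=0)\ll q^{-n},\qquad \Pr(u_{gv}=0)\ll q^{-2},\qquad \Pr(x_{gv}=0,\,u_{gv}=0)\ll q^{-m}1_{Q(v)=0}.
\end{equation}
Upper bounds for averages of nonnegative functions over $O(d)$ also hold over $SO(d)$, up to a factor $2$. We use this without further comment.

Write $\widehat\mu_A(\xi)=\E_{a\in A}\chi(\langle a,\xi\rangle)$. Plancherel's theorem gives $\sum_\xi|\widehat\mu_A(\xi)|^2=q^d/|A|$ and
\begin{equation}\label{eq:var}
\E_z(\rho_g(z)-1)^2=\sum_{\xi\ne0}|\widehat\mu_A(\xi)|^2|\widehat\mu_B(g^{-1}\xi)|^2.
\end{equation}
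The following standard estimate is essentially in \cite{PY}.

\begin{lemma}\label{lem:var}
We have $\displaystyle \E_g\E_z(\rho_g(z)-1)^2\ll\frac{q^d}{|A||B|}\min\{q,\ 1+|A|/q^n\}$.
\end{lemma}
\begin{proof}
By \eqref{eq:var}, the left side is at most $q^d/|B|$ times the largest average of $|\widehat\mu_A|^2$ over a nonzero orbit. By Plancherel, this average is $O(q/|A|)$. Expanding the square and using \eqref{eq:sphere}, it is also $O(1/|A|+q^{-n})$.
\end{proof}

Let $T$ be a positive integer. Call a point of a set $A$ \emph{$x$-regular} if at most $T|A|/q^n$ points of $A$ share its coordinate $x$, and at most $T$ share its coordinates $(x,u)$. Define \emph{$y$-regular} in the same way, with $y$ in place of $x$. The next lemma is a variant of the argument in \cite[Section 2]{PSX}.

\begin{lemma}\label{lem:slice}
If $q^n\le|A|\le q^{m+1}$, then the expected number of points of $gA$ that are not $x$-regular is $O(|A|/T)$. The same holds for $y$-regularity.
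\end{lemma}
\begin{proof}
By \eqref{eq:sphere} and Plancherel, at most $|A|^2/q+q^m|A|\le2q^m|A|$ pairs $(a,a')\in A^2$ have $Q(a-a')=0$. By \eqref{eq:prob}, the expected number of pairs in $gA$ sharing $(x,u)$ is therefore $O(|A|)$. The expected number sharing $x$ is $O(|A|+|A|^2/q^n)=O(|A|^2/q^n)$. Now apply Markov's inequality. The roles of $x$ and $y$ are symmetric.
\end{proof}

\subsection{Spread families}
Let $\K$ be the algebraic closure of $\F_q$. A finite family $(p_i)$ of points of $\K^2$, with repetitions allowed, is \emph{$\sigma$-spread} if
\[
\sum_i\mult(f,p_i)\le\sigma\deg f\qquad\text{for every nonzero }f\in\K[X,Y].
\]
A union of $J$ such families is $J\sigma$-spread.

\begin{lemma}\label{lem:spread}
If the evaluations at the points $p_i$ are linearly independent on the polynomials of degree at most $R$, then $(p_i)$ is $(R+1)$-spread.
\end{lemma}
\begin{proof}
Degree and multiplicity are additive, so we may take $f$ irreducible. Choose a zero $p$ of $f$ different from all the $p_i$. Choose $f_i$ of degree at most $R$ with $f_i(p_j)=\delta_{ij}$. If some $f_i(p)\ne0$, multiply $f_i$ by a linear polynomial vanishing at $p_i$ but not at $p$. Otherwise take $1-\sum f_i$. In both cases we get a polynomial of degree at most $R+1$ that vanishes at every $p_j$ but not at $p$. It is coprime to $f$, and B\'ezout's theorem finishes the proof.
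\end{proof}

\subsection{A spectral gap}
\begin{lemma}\label{lem:gap}
Let $Q$ be non-split and let $E\subset SO(d)$ have density $\beta$. Then
\[
\E_{g_0,g_1\in SO(d)}\Big(\E_{t\in U}1_E(g_1^{-1}h_{1,t}g_1g_0)-\beta\Big)^2\le\frac{d-2}{q-1}\,\beta.
\]
\end{lemma}
\begin{proof}
Identify $U$ with $\{h_{1,t}\}$. The left side equals $(Sf,f)$, where $f=1_E-\beta$ and $S$ is the average over $g_1$ of the orthogonal projections onto the left $g_1^{-1}Ug_1$-invariant functions. The operator $S$ is given by a central element of the group algebra. Taking traces, it acts on an irreducible representation $\mathcal H$ as the scalar $\dim\mathcal H^U/\dim\mathcal H$. It suffices to bound this ratio by $(d-2)/(q-1)$ for nontrivial $\mathcal H$.

Choose nondegenerate subspaces $\Pi=V_2\subset\dots\subset V_d=V$ with $\dim V_k=k$, and put $G_k=SO(V_k)$. Let $k\ge3$, and let $\pi$ be a nontrivial irreducible representation of $G_k$ with a nonzero $G_{k-1}$-fixed vector. We claim that
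\begin{equation}\label{eq:rep}
\dim\pi^{G_{k-1}}=1,\qquad\dim\pi\ge q-1.
\end{equation}

Consider the sphere in $V_k$ through a nonzero vector orthogonal to $V_{k-1}$. By Witt's theorem, any two of its points $v,w$ are swapped by an isometry. The space $\{v,w\}^\perp$ has codimension at most one in $v^\perp\cong V_{k-1}$, so it contains a non-isotropic vector. For $k=3$ this holds because $\Pi$ is anisotropic, and for $k\ge4$ because $k-2>(k-1)/2$. Composing with the reflection in that vector if necessary, we can swap $v$ and $w$ inside $G_k$. So the sphere is $G_k/G_{k-1}$, and every invariant kernel on it is symmetric. These kernels therefore commute, and the permutation representation is multiplicity free. Frobenius reciprocity gives the first part of \eqref{eq:rep}.

The kernel $\Omega$ of the spinor norm on $G_k$ is generated by the Eichler (or Siegel) transformations \cite[Chapter 11]{T}
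\[
E_{e,w}(v)=v+\langle v,e\rangle w-\langle v,w\rangle e-Q(w)\langle v,e\rangle e,\qquad Q(e)=0,\quad w\perp e.
\]
Since $Q(\Pi)=\F_q$, the spinor norm is onto on $U$, so $G_k=\Omega U$. As $\pi$ has a $U$-fixed vector, it must be nontrivial on some $E_{e,w}$. Adding a multiple of $e$ to $w$, we may assume that $w$ is orthogonal to a hyperbolic plane containing $e$. The map $c\mapsto E_{e,cw}$ is a homomorphism from $(\F_q,+)$, and conjugation by rotations of that plane multiplies $c$ by any $s\in\F_q^*$. Hence $\pi$ contains all $q-1$ nontrivial characters of this subgroup. This proves \eqref{eq:rep}.

Decomposing $\mathcal H$ under $G_k$, we get $\dim\mathcal H^{G_{k-1}}\le\dim\mathcal H^{G_k}+\dim\mathcal H/(q-1)$. Sum over $3\le k\le d$ and use $\mathcal H^{G_d}=0$.
\end{proof}

\section{Incidences between points and rigid motions}
The first theorem concerns the non-split plane. What matters is the coefficient $1$ in front of $|P|$.

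\begin{theorem}\label{thm:inc}
Let $P$ be a nonempty finite family of pairs $(a,b)\in\F_{q^2}\times\F_{q^2}$, with repetitions allowed, such that the points $(a,\bar b)$ are $\sigma$-spread. For $t\in U$ and $w\in\F_{q^2}$, let $r(t,w)$ count the pairs in $P$ with $a=tb+w$. Then
\[
\Big(\sum_{t,w}r(t,w)^{3/2}\Big)^{2/3}\le|P|+(q+1)\sigma.
\]
Consequently,
\begin{equation}\label{eq:lower}
|P|\ \E_{t,w}\Big(1-\frac{q^2r(t,w)}{|P|}\Big)_+^2\ll q\sigma.
\end{equation}
\end{theorem}

The second theorem will be applied to the lines $\ell_{a,b}$. When $W$ is one-dimensional, it is a form of the finite field Kakeya maximal estimate of Ellenberg, Oberlin and Tao \cite{EOT}. The last step of its proof is related to the Hilbert function bound of Nie and Wang \cite{NW}.

\begin{theorem}\label{thm:kak}
Let $k\ge0$, $0<\theta<1$, and let $W$ be a finite-dimensional vector space over $\K$. For each $i$ in a finite set $I$, let $\ell_i:\F_q\to\F_q^k$ be an affine map and let $v_i\in W$. Assume that for every $\zeta$ the family $(v_i:\ell_i(0)=\zeta)$ is linearly independent.
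\begin{enumerate}
\item If $Y_i\subset\F_q^*$ and $|Y_i|\ge\theta q$ for all $i$, then
\[
\sum_{s\in\F_q^*}\sum_{\zeta\in\F_q^k}\dim\operatorname{span}\{v_i:s\in Y_i,\ \ell_i(s)=\zeta\}\gg_k\theta^{k+1}q|I|.
\]
\item Put $I_{s,\zeta}=\{i:\ell_i(s)=\zeta\}$ for $s\ne0$. There are subsets $P_{s,\zeta}\subset I_{s,\zeta}$ with
\[
\sum_{s,\zeta}|I_{s,\zeta}\setminus P_{s,\zeta}|\le2\theta q|I|
\]
such that each family $(v_i:i\in P_{s,\zeta})$ is a union of $O_k(\theta^{-k-2})$ linearly independent families.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:inc}}
We use two standard facts \cite[Section 2]{DKSS}. A Hasse derivative of order $k$ lowers a multiplicity by at most $k$, and restriction to a line does not lower it.

Represent the motion $(t,w)$ by the point $(t,w,-t\bar w)\in\K^3$. Since $t\bar t=1$, the motions incident to $(a,b)$ are represented by the points of the line
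\begin{equation}\label{eq:line}
t\longmapsto(t,\ a-tb,\ \bar b-t\bar a)
\end{equation}
with $t\in U$. This line passes through $(0,a,\bar b)$.

Put $S=\sum r^{3/2}$, let $L$ be large, and set $\mu(t,w)=\lceil L\,r(t,w)^{1/2}\rceil$. Vanishing to order $\mu(t,w)$ at each of the above points imposes $\sum\binom{\mu+2}3=(S+o(1))L^3/6$ linear conditions, as $L\to\infty$. So they are satisfied by a nonzero polynomial $F(t,X,Y)$ of degree $D\le(S^{1/3}+o(1))L$. All these points have $t\ne0$. Dividing by a power of $t$, we may therefore assume that $f=F(0,X,Y)$ is nonzero.

Fix $(a,b)\in P$ and put $k_{a,b}=\mult(f,(a,\bar b))$. Some Hasse derivative of $F$ of order $k_{a,b}$ is nonzero at $(0,a,\bar b)$. Its restriction to \eqref{eq:line} is a nonzero polynomial of degree at most $D$. At each $t\in U$ it vanishes to order at least $\mu(t,a-tb)-k_{a,b}$. Thus
\[
\sum_{t\in U}\mu(t,a-tb)\le D+(q+1)k_{a,b}.
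\]
Summing over $P$ and using spreadness,
\[
LS\le\sum_{t,w}\mu(t,w)r(t,w)\le D\big(|P|+(q+1)\sigma\big).
\]
Letting $L\to\infty$ proves the first assertion.

For \eqref{eq:lower}, we may assume that $\delta=(q+1)\sigma/|P|\le1$. The function $\rho=q^2r/|P|$ has mean $1$. There are $(q+1)q^2\ge q^3$ motions, so $\E\rho^{3/2}\le(1+\delta)^{3/2}\le1+2\delta$. By Taylor's theorem,
\[
x^{3/2}\ge1+\tfrac32(x-1)+\tfrac38(1-x)_+^2\qquad(x\ge0).
\]
Hence $\E(1-\rho)_+^2\le16\delta/3$. \qed

\subsection{Proof of Theorem \ref{thm:kak}}
(1) Let $D=\lceil\theta q/(k+1)\rceil$. Consider the polynomials $F(s,\zeta)$ with coefficients in the dual space $W^*$ and degree less than $D$ in each of the $k+1$ variables. Their total degree is less than $\theta q$. Define
\[
\mathcal RF=\big(F(s,\ell_i(s))(v_i)\big)_{i\in I}\in\K[s]^I.
\]
Suppose that, at every $(s,\zeta)$, the functional $F(s,\zeta)$ annihilates the span in the statement. Then the $i$th entry of $\mathcal RF$ vanishes on $Y_i$, so $\mathcal RF=0$. Therefore the sum in (1) is at least $\operatorname{rank}\mathcal R$.

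Let $\mathcal P$ be the subspace of polynomials $G(\zeta)$ not involving $s$. Put $\mathcal R_0G=(G(\ell_i(0))(v_i))_i\in\K^I$. If $G_1,\dots,G_e\in\mathcal P$ have independent images under $\mathcal R_0$, then the polynomials $s^jG_l$ with $j<D$ have independent images under $\mathcal R$. To see this, look at the lowest power of $s$ in a linear combination. Thus $\operatorname{rank}\mathcal R\ge D\dim\mathcal R_0\mathcal P$.

Polynomials of degree less than $q$ in each variable represent all functions $\F_q^k\to W^*$. By the independence hypothesis, the formula defining $\mathcal R_0$ maps them onto $\K^I$. They lie in the sum of $\lceil q/D\rceil^k$ monomial multiples of $\mathcal P$. Multiplication by a monomial acts on $\K^I$ by a diagonal matrix, and so cannot increase the dimension of the image. Hence $\dim\mathcal R_0\mathcal P\ge|I|/\lceil q/D\rceil^k\gg_k\theta^k|I|$, and (1) follows.

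(2) From each $I_{s,\zeta}$ remove a maximal independent subfamily, and do so $J$ times in succession. Let $P_{s,\zeta}$ consist of the removed indices. Each removed subfamily has size at least the rank of the final remainder. That rank is therefore at most $|I_{s,\zeta}|/J$.

Let $Y_i$ be the set of $s$ for which $i$ lies in the remainder at $(s,\ell_i(s))$, and let $I^*=\{i:|Y_i|\ge\theta q\}$. Part (1), applied to $I^*$, gives $\theta^{k+1}q|I^*|\ll_kq|I|/J$. So $|I^*|\le\theta|I|$ for a suitable $J\ll_k\theta^{-k-2}$. Then $\sum_i|Y_i|\le2\theta q|I|$, as required. \qed

\section{Intersection pattern: the exceptional set}
Define the discrepancy $\D_g(A,B)=\E_z|\rho_g(z)-1|$, which is at most $2$. The essential case of Theorem \ref{thm:main} is the following.

\begin{theorem}\label{thm:disc}
Let $Q$ be non-split and $|A|=|B|=N\le q^{m+1}$. The proportion of $g\in SO(d)$ with $\D_g(A,B)>\epsilon$ is $O_\epsilon(q^m/N)$.
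\end{theorem}

\subsection{Proof of Theorems \ref{thm:disc} and \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:disc}]
Let $E$ be the set in question and $\beta$ its density. Put $K=N/q^m\le q$ and $\eta=\epsilon/5$. We may assume that $K$ is large in terms of $\eta$ and $d$.

Choose $g_1,g_2\in SO(d)$ and $s\in\F_q^*$ uniformly and independently. Set
\[
g(t)=g_1^{-1}h_{s,t}g_2,\qquad g_0=g(1),\qquad I_\zeta=\{(a,b)\in g_1A\times g_2B:\ell_{a,b}(s)=\zeta\}.
\]
Then $g_0$ is uniform and independent of $g_1$, and $g(t)=g_1^{-1}h_{1,t}g_1g_0$.

\textbf{Step 1.} We show that, with probability at least $1/2$, both of the following hold.
\begin{enumerate}
\item[(a)] $\sum_\zeta\big||I_\zeta|-N^2/q^{2n}\big|\le\eta N^2$.
\item[(b)] There are $P_\zeta\subset I_\zeta$ with $\sum_\zeta|I_\zeta\setminus P_\zeta|\le\eta N^2$ such that each family $\big((u_a,\bar u_b):(a,b)\in P_\zeta\big)$ is $\sigma$-spread, where $\sigma\ll_\eta Kq$.
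\end{enumerate}

Up to relabelling, $|I_\zeta|/N^2$ is the distribution of $a-g_0b$ modulo $g_1^{-1}\Pi$, for uniform $(a,b)\in A\times B$. By Cauchy--Schwarz and Plancherel,
\[
\Big(\sum_\zeta\Big|\frac{|I_\zeta|}{N^2}-\frac1{q^{2n}}\Big|\Big)^2\le\sum_{\xi\ne0,\ u_{g_1\xi}=0}|\widehat\mu_A(\xi)|^2|\widehat\mu_B(g_0^{-1}\xi)|^2.
\]
By \eqref{eq:prob}, \eqref{eq:var} and Lemma \ref{lem:var}, the right side has expectation $O(q^{d-1}/N^2)=O(K^{-2})$. So (a) fails with probability at most $1/4$.

For (b), fix $g_1,g_2$ and parameters $T,\theta$. Split the $x$-regular points of $g_1A$ into $T$ classes on each of which $(x,u)$ is injective. Split the $y$-regular points of $g_2B$ into $T$ classes on each of which $(y,u)$ is injective. Let $I$ be one of the $T^2$ products of two classes. To $(a,b)\in I$ attach the line $\ell_{a,b}$ and the vector
\[
v_{a,b}=\text{evaluation at $(u_a,\bar u_b)$ on the polynomials of degree at most }R=\lfloor2TN/q^n\rfloor.
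\]
The pairs with a given value of $\ell_{a,b}(0)=(x_a,y_b)$ give distinct points of a Cartesian grid whose sides have at most $TN/q^n$ elements. By Lagrange interpolation, their vectors are independent. So Theorem \ref{thm:kak}(2) applies to $I$, with $k=2n$.

Let $P_\zeta$ be the union of the resulting sets $P_{s,\zeta}$ over the $T^2$ products. By Lemma \ref{lem:spread}, its points are $\sigma$-spread with $\sigma\ll T^3\theta^{-d}N/q^n=T^3\theta^{-d}Kq$. By Lemma \ref{lem:slice} and Theorem \ref{thm:kak}(2), the expected number of discarded pairs is $O((T^{-1}+\theta)N^2)$. Choose $T$ and $\theta$, depending only on $\eta$ and $d$, so that this is at most $\eta N^2/4$. Then (b) fails with probability at most $1/4$.

\textbf{Step 2.} Fix $(g_1,g_2,s)$ satisfying (a) and (b). Let $r_\zeta(t,w)$ count the pairs in $P_\zeta$ with $u_a-tu_b=w$. By \eqref{eq:rearr} and the triangle inequality,
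\[
N^2\D_{g(t)}\le3\eta N^2+\sum_\zeta\sum_w\Big|r_\zeta(t,w)-\frac{|P_\zeta|}{q^2}\Big|.
\]
We omit the $\zeta$ with $P_\zeta$ empty. Since $\sum_wr_\zeta(t,w)=|P_\zeta|$, the inner sum equals $2|P_\zeta|\,\E_w(1-q^2r_\zeta(t,w)/|P_\zeta|)_+$. Using $2x\le\eta+x^2/\eta$, we get
\[
\D_{g(t)}\le4\eta+\frac{\Psi(t)}{\eta N^2},\qquad\Psi(t)=\sum_\zeta|P_\zeta|\ \E_w\Big(1-\frac{q^2r_\zeta(t,w)}{|P_\zeta|}\Big)_+^2.
\]
By \eqref{eq:lower}, $\E_t\Psi(t)\ll q^{2n+1}\sigma\ll_\eta Kq^d=N^2/K$. If $g(t)\in E$, then $\Psi(t)>\eta^2N^2$. Markov's inequality gives
\begin{equation}\label{eq:coset}
\E_t1_E(g(t))\ll_\eta1/K.
\end{equation}

\textbf{Step 3.} If $\beta\le16d/(q-1)$, we are done, because $K\le q$. Otherwise, Lemma \ref{lem:gap} and Chebyshev's inequality show that $\E_t1_E(g(t))\ge\beta/2$ with probability at least $3/4$. Some triple $(g_1,g_2,s)$ satisfies this together with (a) and (b). Then \eqref{eq:coset} gives $\beta\ll_\eta1/K$.
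\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may take $N$ to be an integer. Let $E=\{g:\D_g(A,B)>\epsilon^2\}$. By Markov's inequality, every $g\notin E$ has the required property. Lemma \ref{lem:var} gives $|E|\ll_\epsilon|O(d)|q^{d+1}/N^2$, which is the claim when $N\ge q^{m+1}$.

Let $N<q^{m+1}$, and choose random subsets $A'\subset A$ and $B'\subset B$ of size $N$. The function $\rho_g$ for $(A,B)$ is the average of those for $(A',B')$. So $\D_g(A,B)\le\E\,\D_g(A',B')$. For $g\in E$, it follows that $\D_g(A',B')>\epsilon^2/2$ with probability at least $\epsilon^2/4$. Theorem \ref{thm:disc} now gives $|E\cap SO(d)|\ll_\epsilon|O(d)|q^m/N$. For the other coset, replace $B$ by its image under a reflection.
\end{proof}

\subsection{Sharpness of Theorem \ref{thm:main}}
Let $H=\{(0,y,0)\}$, so that $H^\perp=\{x=0\}$. Planar examples lift to every even dimension.

\begin{lemma}\label{lem:lift}
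Let $A',B'\subset\Pi$, $A=H+A'$ and $B=H+B'$. There are a set $\mathcal G\subset O(d)$ of density $1-O(1/q)$ and a map $\tau:\mathcal G\to O(\Pi)$, taking all values equally often, such that
\[
|A-gB|=q^{2n}|A'-\tau(g)B'|\qquad(g\in\mathcal G).
\]
\end{lemma}
\begin{proof}
Let $\mathcal G=\{g:gH\cap H^\perp=0\}$. The space $H$ has $O(q^{n-1})$ one-dimensional subspaces, so \eqref{eq:prob} gives the density. For $g\in\mathcal G$, the space $H\oplus gH$ is nondegenerate. Its orthogonal complement $\Pi_g$ satisfies $H^\perp=H\oplus\Pi_g$ and $gH^\perp=gH\oplus\Pi_g$. Let $\tau(g)$ be the composite isometry
\[
\Pi\cong H^\perp/H\xrightarrow{\ g\ }gH^\perp/gH\cong\Pi_g\cong H^\perp/H\cong\Pi.
\]
Then $A-gB$ is the sum of $H\oplus gH$ and a copy of $A'-\tau(g)B'$ in $\Pi_g$. Finally, $\mathcal Gh_{1,\tau'}=\mathcal G$ and $\tau(gh_{1,\tau'})=\tau(g)\tau'$ for every $\tau'\in O(\Pi)$.
\end{proof}

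\begin{proposition}\label{prop:sharp}
For $0<\eta<1$ there is $c=c(\eta,d)>0$ with the following property. Let $q=p>1/c$ be prime and let $N$ be an integer with $p^m\le N\le cp^d$. Then some set $A$ of size $N$ satisfies $|A-gA|\le\eta p^d$ for at least $c\,\delta|O(d)|$ elements $g$, where
\[
\delta=\begin{cases}\min\{p^m/N,\ p^{d+1}/N^2\}&\text{if $Q$ is non-split and }p\equiv3\pmod4,\\ \min\{1,\ p^{d+1}/N^2\}&\text{if $Q$ is split.}\end{cases}
\]
\end{proposition}
\begin{proof}
It suffices to find $A$ with $|A|\ge N$. In this proof, constants may depend on $\eta$, intervals consist of integers, and $c_1>0$ is small in terms of $\eta$. We use the following fact: if $1\le R<\sqrt p$, there are $\gg R^2$ coprime pairs $(j,l)\in[1,R]^2$, and their ratios are distinct modulo $p$.

\textbf{Case 1: $N\le c_1p^{m+1}$ and $Q$ is non-split.} Write $\Pi=\F_p[i]$ with $i^2=-1$. Put
\[
L=\lceil(N/p^n)^{1/2}\rceil,\qquad A'=[0,L)+i[0,L),\qquad R=\lfloor\sqrt\eta\,p/(8L)\rfloor.
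\]
Then $1\le R<\sqrt p$. The numbers $\alpha=j+il$ give $\gg R^2$ distinct rotations $t=\alpha/\bar\alpha$. Both coordinates of each element of $\bar\alpha A'-\alpha A'$ lie in $(-4RL,4RL)$, so $|A'-tA'|\le\eta p^2$. These rotations have density $\gg p/L^2\gg p^m/N$. Apply Lemma \ref{lem:lift}.

\textbf{Case 2: $N\le c_1p^{m+1}$ and $Q$ is split.} Put $L=\lceil N/p^m\rceil$, $A'=[0,L)\times\F_p$ and $R=\lfloor\min\{\eta p/(2L),\sqrt p\}\rfloor$. For $\tau=\operatorname{diag}(j/l,l/j)$, the first coordinate takes at most $2RL\le\eta p$ values on $A'-\tau A'$. These rotations have density $\gg R^2/p\gg\delta$. Apply Lemma \ref{lem:lift} again.

\textbf{Case 3: $N>c_1p^{m+1}$.} Take $c\le\min\{c_1,\eta^2/100\}$, so that $n\ge1$. Choose $0\le j<n$ and $1\le L\le p$ with
\[
p^d/N\ll Lp^j\le\eta^2p^d/(100N).
\]
Let $e\in\Pi$ have $Q(e)=1$, and let $f_1,\dots,f_n$ be a basis of $H$. Put
\[
\Xi=e+\operatorname{span}(f_1,\dots,f_j)+[0,L)f_{j+1}.
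\]
Let $A$ consist of the $a\perp f_1,\dots,f_j$ for which $\langle a,e\rangle$ and $\langle a,f_{j+1}\rangle$ have integer representatives of modulus at most $\eta p/10$ and $\eta p/(10L)$, respectively. Then $|A|\ge\eta^2p^d/(100Lp^j)\ge N$. Moreover, $\langle a,\xi\rangle\in[-\eta p/5,\eta p/5]$ for $a\in A$ and $\xi\in\Xi$. If $\xi\in\Xi\cap g\Xi$, then $\langle\cdot,\xi\rangle$ takes at most $\eta p$ values on $A-gA$, and so $|A-gA|\le\eta p^d$.

Let $Z=|\Xi\cap g\Xi|$ and $S_1=\{Q=1\}$. Then $\E Z=|\Xi|^2/|S_1|\gg p^{d+1}/N^2$. An ordered pair of distinct points of $\Xi$ has the form $(\xi,\xi+f)$, where $Q(\xi)=1$ and $f$ is a nonzero isotropic vector of $\xi^\perp$. By Witt's theorem, all pairs of this form make up one orbit, of size $|S_1|(p^{2n}-1)$. As $|\Xi|\le p^n$,
\[
\E Z(Z-1)=\frac{|\Xi|^2(|\Xi|-1)^2}{|S_1|(p^{2n}-1)}\le\E Z.
\]
Hence $\Pr(Z>0)\ge(\E Z)^2/\E Z^2\ge\E Z/2\gg\delta$.
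\end{proof}

\section{On the conjecture of Pham and Yoo, and growth estimates}
Let $G(V)$ be $SO(d)$ if $Q$ is non-split and $O(d)$ if $Q$ is split. Define $G(\Pi)$ likewise. Put
\[
\Theta(A,B)=\E_{g\in G(V)}\E_z\min\{\rho_g(z),1\},\qquad\Theta_V(M,N)=\min_{|A|=M,\ |B|=N}\Theta(A,B).
\]
The function $\Theta_V$ is symmetric. It is nondecreasing in each variable, by concavity and averaging over subsets of a given size. Since $\rho\le\min\{\rho,1\}^{1/2}\max\{\rho,1\}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:theta}
\E\min\{\rho,1\}\ge\big(2+\E(\rho-1)^2\big)^{-1}
\end{equation}
for every nonnegative function $\rho$ of mean $1$.

We need a reduction to the plane and two planar estimates.

\begin{proposition}\label{prop:transfer}
There is $c_0=c_0(d)\in(0,1)$ such that, for $q^n\le M,N\le q^{m+1}$,
\[
\Theta_V(M,N)\gg\Theta_\Pi(M',N'),\qquad M'=\lceil c_0M/q^n\rceil,\quad N'=\lceil c_0N/q^n\rceil.
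\]
\end{proposition}

\begin{proposition}\label{prop:aniso}
If $\Pi$ is non-split, then $\Theta_\Pi(M,N)\gg\min\{1,MN/q^2\}$.
\end{proposition}

\begin{proposition}\label{prop:iso}
If $\Pi$ is split, $M\le N$ and $N\max\{M,q\}^2\ge cq^4$, then $\Theta_\Pi(M,N)\gg_c1$.
\end{proposition}

\subsection{Proof of Propositions \ref{prop:transfer}--\ref{prop:iso}}
\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Let $|A|=M$ and $|B|=N$. Take $T$ to be a large constant and $c_0=1/(4T)$. By Lemma \ref{lem:slice}, at least half of the pairs $(g_1,g_2)\in G(V)^2$ have the following property: at least half of $g_1A$ is $x$-regular, and at least half of $g_2B$ is $y$-regular. Fix such a pair.

Let $A_x\subset\Pi$ be the set of coordinates $u$ of the $x$-regular points of $g_1A$ with first coordinate $x$. Then $\sum_x|A_x|\ge M/(2T)$ and $|A_x|\le TM/q^n$. So $|A_x|\ge M'$ for at least $q^n/(4T^2)$ values of $x$. Keep only these $x$, and shrink each $A_x$ to size $M'$. In the same way we obtain $\gg q^n$ sets $B_y$ of size $N'$ from $g_2B$.

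Put $L=\lceil\lambda\rceil$ and fix $\tau\in G(\Pi)$. For each $(x,y,w)$, choose $\min\{L,|A_x\cap(\tau B_y+w)|\}$ pairs $(a,b)\in g_1A\times g_2B$ with $x_a=x$, $y_b=y$ and $u_a-\tau u_b=w$. Let $W$ have basis $e_{w,j}$, where $w\in\Pi$ and $1\le j\le L$. Attach to the $j$th chosen pair the line $\ell_{a,b}$ and the vector $e_{w,j}$. Pairs with the same $\ell_{a,b}(0)$ receive distinct basis vectors. Theorem \ref{thm:kak}(1), with $Y_i=\F_q^*$ and $\theta=1/2$, and \eqref{eq:rearr} give
\[
\sum_{s\ne0}\sum_z\min\{L,\ r_{g_1^{-1}h_{s,\tau}g_2}(z)\}\gg q\sum_{x,y}\sum_w\min\{L,\ |A_x\cap(\tau B_y+w)|\}.
\]
Let $\lambda'=M'N'/q^2\ge c_0^2\lambda$. Either $L=1$ or $L\le2\lambda$. So for every integer $r\ge0$,
\[
\min\{1,r/\lambda\}\ge\min\{1,r/L\}\gg\min\{1,r/\lambda'\}.
\]
Divide the previous inequality by $Lq^{d+1}$ and average over $\tau,g_1,g_2$. Since $g_1^{-1}h_{s,\tau}g_2$ is uniform in $G(V)$ for uniform $g_1,g_2$, the proposition follows.
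\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:aniso}]
We first show that
\begin{equation}\label{eq:claim}
|A|\le q,\quad|A||B|\ge q^2/2\qquad\Longrightarrow\qquad\sum_{t\in U}|A-tB|\ge q^3/750.
\end{equation}
If the sum is smaller, some nonzero $F(t,X,Y)$ of degree $D\le q/5$ vanishes at all points $(t,w,-t\bar w)$ with $t\in U$ and $w\in A-tB$. As before, we may assume $F(0,X,Y)\ne0$. Since $D<q+1$, the polynomial $F$ vanishes identically on the line \eqref{eq:line} for every $(a,b)\in A\times B$.

Fix $a\in A$ and write $F=\sum c_{ij}(Y)t^i(X-a)^j$. Let $k_a$ be the least value of $i+j$ with $c_{ij}\ne0$. Then $(X-a)^{k_a}$ divides $F(0,X,Y)$, so $\sum_ak_a\le D$. Put
\[
G_a(Y)=\sum_{i+j=k_a}c_{ij}(Y)(-Y^q)^j.
\]
This polynomial is nonzero, because each $c_{ij}$ has degree less than $q$. For $b\in B$ we have $b=\bar b^{\,q}$, so $G_a(\bar b)$ is the coefficient of $t^{k_a}$ in $F(t,a-tb,\bar b-t\bar a)$. That coefficient is zero. Hence $|B|\le\deg G_a\le qk_a+D$. Summing over $a$ gives $|A||B|\le(q+|A|)D\le2q^2/5$, a contradiction. This proves \eqref{eq:claim}.

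By symmetry, let $M\le N$. If $MN>q^2$, replace $M$ by $\min\{M,q\}$ and then $N$ by $\lfloor q^2/M\rfloor$. The new product lies in $[q^2/2,q^2]$. By monotonicity, we may therefore assume $M\le q$ and $MN\le q^2$. Then $\lambda\le1$, so $\Theta(A,B)=q^{-2}\E_t|A-tB|$.

Let $J=\lceil q^2/(MN)\rceil$. The union of $J$ random translates of $B$ has expected size at least $q^2(1-e^{-1/M})\ge q^2/(2M)$. Choose such a union $B^+$ of at least this size. By \eqref{eq:claim},
\[
J\,\E_t|A-tB|\ge\E_t|A-tB^+|\gg q^2,
\]
so $\Theta(A,B)\gg MN/q^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
If $M\le q$, then $N\ge cq^2$. So $\rho_g\le q^2/N\le1/c$, and we are done. Assume $M>q$, so that $MN^2\ge M^2N\ge cq^4$. We combine the pruning argument of \cite{BHIPR} with the circle estimate of \cite{CEHIK}.

At most $\sqrt M/2$ values of each coordinate are taken more than $2\sqrt M$ times on $A$. So at most $M/4$ points of $A$ have both coordinates of this kind. Thus, on some subset of at least $3M/8$ points, one of the two coordinates has fibres of size at most $2\sqrt M$. The same applies to $B$. Passing to these subsets increases $\Theta$ by at most a constant factor. Swapping the coordinates of either set does not change $\Theta$, since the swap lies in $O(\Pi)$. So we may assume that $|A|\sim M$ and $|B|\sim N$, that $u_1$ has fibres of size $O(\sqrt M)$ on $A$, and that $u_2$ has fibres of size $O(\sqrt N)$ on $B$.

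Index the characters of $\Pi$ as $\chi(\xi_1u_1+\xi_2u_2)$, and average \eqref{eq:var} over $g=\operatorname{diag}(s,s^{-1})$. Every coordinate fibre has at most $q$ points. By Plancherel in one variable, the axis $\xi_2=0$ contributes at most
\[
\frac1{q-1}\sum_{\xi_1}|\widehat\mu_A(\xi_1,0)|^2\sum_{\xi_1}|\widehat\mu_B(\xi_1,0)|^2\ll\frac1q\cdot\frac q{\sqrt M}\cdot\frac{q^2}N=\frac{q^2}{\sqrt M\,N}.
\]
Similarly, the axis $\xi_1=0$ contributes $O(q^2/(M\sqrt N))$.

The remaining orbits are the conics $S=\{\xi_1\xi_2=j\}$ with $j\ne0$. Put
\[
\Sigma=\sum_{\xi\in S}|\widehat\mu_A(\xi)|^2,\qquad\phi(u)=\sum_{\xi\in S}\overline{\widehat\mu_A(\xi)}\,\chi(\xi_1u_1+\xi_2u_2).
\]
A line meets $S$ at most twice, so a nonzero vector has at most two ordered representations as a sum of two points of $S$. It follows that $\sum_u|\phi(u)|^4\le3q^2\Sigma^2$. H\"older's inequality gives $\Sigma=\E_{a\in A}\phi(a)\le(3q^2\Sigma^2/|A|)^{1/4}$, and so $\Sigma\ll q/\sqrt M$. Since $\sum_\xi|\widehat\mu_B(\xi)|^2\ll q^2/N$, the conics together contribute $O(q^2/(\sqrt M\,N))$.

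The variance over $SO(\Pi)$ is therefore $O_c(1)$. This group is half of $O(\Pi)$, so \eqref{eq:theta} completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:nonsplit} and \ref{thm:split}(1)}
Let $M\le N$ be the sizes of the two sets. We claim that
\begin{equation}\label{eq:final}
\Theta_V(M,N)\gg\min\{1,MN/q^d\}
\end{equation}
for every non-split form, and for split forms under the hypotheses of Theorem \ref{thm:split}(1). In the split case the constant depends on $c$.

If $M\le q^n$, this follows from Lemma \ref{lem:var} and \eqref{eq:theta}. Otherwise, use monotonicity to replace each of $M,N$ by its minimum with $q^{m+1}$. This preserves $\min\{1,MN/q^d\}$ and the condition $N\max\{M,q^m\}^2\ge cq^{3m+1}$. Now apply Proposition \ref{prop:transfer}. We have $M'N'/q^2\gg MN/q^d$, and in the split case $N'\max\{M',q\}^2\gg cq^4$. So \eqref{eq:final} follows from Proposition \ref{prop:aniso} or Proposition \ref{prop:iso}.

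We always have $\E_g|A-gB|\ge q^d\Theta(A,B)$ and $|A-gB|\le\min\{MN,q^d\}$. Together with \eqref{eq:final}, these prove Theorem \ref{thm:nonsplit}(2).

If $MN\ge cq^d$, then $\Theta(A,B)\ge\kappa$ for some $\kappa=\kappa(c,d)>0$. So $\rho_g(z)\ge\kappa/2$ for a proportion at least $\kappa/2$ of the pairs $(g,z)$. By Markov's inequality, $\rho_g(z)>4/\kappa$ for a proportion at most $\kappa/4$. Hence, for a proportion at least $\kappa/8$ of the $g\in G(V)$, at least $\kappa q^d/8$ elements $z$ satisfy $\kappa/2\le\rho_g(z)\le4/\kappa$. This is \eqref{eq:goal}. \qed

\subsection{Sharpness: proof of Theorem \ref{thm:split}(2)}
The hypothesis implies $M\le N\le q^{m+1}$. Choose $X,Y\subset\F_q$ with $|X|=\lceil M/q^m\rceil$ and $|Y|=\lceil(N/q^n)^{1/2}\rceil$. In the split plane, put
\[
A'=X\times\F_q,\qquad B'=Y\times Y.
\]
Every $\tau\in O(\Pi)$ is diagonal or antidiagonal. So the first coordinate takes $|Y|$ values on $\tau B'$, and $|A'-\tau B'|\le q|X||Y|$.

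If $N<q^n$, then $|X||Y|=1$. Otherwise,
\[
|X||Y|\le4\,\frac{\max\{M,q^m\}}{q^m}\Big(\frac N{q^n}\Big)^{1/2}\le4\sqrt c\,q.
\]
The sets $H+A'$ and $H+B'$ have at least $M$ and $N$ elements, respectively. Take subsets of exactly these sizes and apply Lemma \ref{lem:lift}. \qed

\end{document}
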